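\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper, total={6in, 8.6in}]{geometry}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\title{On the decomposition of L\'evy maxima\\ via a telescoping product}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent
Let a real-valued L\'evy process be killed at rate $\beta$ and inspected at rate $\omega$.
Boxma, Kella and Mandjes showed that its supremum, paired with the last time at which it is attained,
is distributed as the sum of two independent pairs: the same pair for killing rate $\beta+\omega$,
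and the pair computed from the inspections alone.
The existing proofs rest on the Wiener-Hopf factorization.
We give a short proof, valid for every L\'evy process, that quotes no fluctuation theory.
Conditioning on the first step of a random walk turns a telescoping product of two fractions into a
decomposition for three inspected processes, and the theorem follows by sending one rate to infinity.
The classical formula for the Wiener-Hopf factor comes out as a corollary.
\end{abstract}

\bigskip
\noindent {\bf AMS Subject Classification (MSC2020):} Primary 60G51; Secondary 60G50.

\section{Introduction}
\label{sec:intro}
Let $Y\equiv\{Y(t),\,t\ge0\}$ be an arbitrary real-valued L\'evy process, with c\`adl\`ag paths and $Y(0-)=Y(0)=0$.
Its running maximum, and the last epoch at which that maximum is attained, are
\[
\bar Y(t):=\sup_{s\in[0,t]}Y(s),\qquad
G(t):=\max\{s\in[0,t]:\,Y(s)\vee Y(s-)=\bar Y(t)\}.
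\]
The latter maximum exists because $s\mapsto Y(s)\vee Y(s-)$ is upper semicontinuous.
The process is killed at an exp($\beta$) time $T_\beta$, and it is inspected at $I_0:=0$ and at the epochs
$I_1,I_2,\ldots$ of a Poisson($\omega$) process; $Y$, $T_\beta$ and the inspections are independent.
Write $N_{\beta,\omega}$ for the number of inspections in $(0,T_\beta]$,
$\bar S_{N_{\beta,\omega}}$ for the largest of the values $Y(I_0),\ldots,Y(I_{N_{\beta,\omega}})$,
and $G_{N_{\beta,\omega}}$ for the last of these epochs at which that value is seen.
Boxma, Kella and Mandjes \cite[Thm.~2]{bkm} linked the two modes of observation in the following way, where `$\sim$' means equality in law.

\begin{Theorem}
\label{thm:main}
For all $\beta,\omega>0$,
\begin{equation}
\label{eq:main}
(\bar Y(T_\beta),G(T_\beta))\sim
(\bar Y(T_{\beta+\omega}),G(T_{\beta+\omega}))+(\bar S_{N_{\beta,\omega}},G_{N_{\beta,\omega}}),
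\end{equation}
where the two summands are taken independent.
\end{Theorem}

Part of the interest in \eqref{eq:main} comes from risk theory. If $Y$ is the net loss of an insurer,
then $\bar Y(T_\beta)$ decides whether ruin occurs, and $\bar S_{N_{\beta,\omega}}$ decides whether a deficit is ever noticed.

\smallskip

The identity for the first coordinates is due to Boxma and Mandjes \cite{bm}.
We know of three arguments for it, of which the first two are carried out for the pairs in \cite{bkm}.
The first (\cite[Section~2.1]{bm}, \cite[Section~2]{bkm}) computes all three transforms from Wiener-Hopf theory,
for L\'evy processes as well as for random walks.
The second \cite[Sections~3--5]{bkm} cuts the path between two inspections at its maximum
and feeds the two resulting increments into a Lindley recursion.
The third \cite[Section~2.2]{bm} makes the same cut and then regroups the increments,
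following Albrecher and Ivanovs \cite{ai}; this regrouping also appears in Doney \cite{doney}.
The time component is included in \cite{ai} for an infinite horizon, and \cite[Remark~3]{bkm} suggests that a finite horizon could be treated likewise.

The last two arguments are short once one knows that the increments before and after the maximum are independent.
That, however, is the Wiener-Hopf factorization of the L\'evy process, which thus underlies all three.
It is a substantial theorem, obtained for instance from excursion theory \cite{bertoin,kyprianou},
from approximation combined with complex analysis \cite{sato}, or from the law of the convex minorant \cite{gcm}.
This leaves two questions.
\begin{enumerate}
\item Does Theorem~\ref{thm:main} have a short proof that starts from the definition of a L\'evy process?
\item Can the absence of $\omega$ from the left hand side of \eqref{eq:main} be traced to an actual cancellation?
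\end{enumerate}
We answer both by introducing a third rate. For $0<a<b$, let
\[
M_{a,b}:=(\bar S_{N_{a,b-a}},G_{N_{a,b-a}})
\]
be the inspected pair for killing rate $a$ and inspection rate $b-a$.
It is the largest point of a killed random walk in the plane, and one minus the Fourier transform of the step measure
of this walk is $(a+\Psi)/(b+\Psi)$, with $\Psi$ the characteristic exponent of $(Y(t),t)$.
When such expressions multiply, the corresponding maxima add. Therefore, for $a<b<c$,
\[
\frac{a+\Psi}{c+\Psi}=\frac{a+\Psi}{b+\Psi}\cdot\frac{b+\Psi}{c+\Psi}
\qquad\mbox{implies}\qquad M_{a,c}\sim M_{a,b}+M_{b,c},
\]
and Theorem~\ref{thm:main} is the limiting case $a=\beta$, $b=\beta+\omega$, $c=\infty$.
No path is cut at its maximum or reversed in time, and no transform of a maximum is computed.
Compound Poisson processes need no separate treatment.

The tools are old. Proposition~\ref{prop:lindley} below is a form of Lindley's equation \cite{lindley} with killing,
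for which uniqueness is derived from regenerative theory in \cite[Prop.~2]{bkm}; we prove it by a contraction.
Working with measures carried by two complementary half-spaces is the algebraic approach to
Spitzer's identity \cite{spitzer} developed by Wendel \cite{wendel}, Baxter \cite{baxter} and Kingman \cite{kingman},
and the product rule of Corollary~\ref{cor:product} is implicit in that identity.
The ratio $(a+\Psi)/(b+\Psi)$ also occurs in the transform proofs of \cite{bkm,bm}.
Removing ties by a small drift is a familiar device, cf.\ \cite[Ch.~6]{kyprianou}.
Our contribution is the observation that, with a third rate, the product rule can replace the factorization theorem altogether.

\smallskip

The proof occupies three short sections.
Section~\ref{sec:lindley} establishes the product rule, Section~\ref{sec:finite} applies it to three finite rates,
and Section~\ref{sec:limit} takes the limit.
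Two by-products follow in Section~\ref{sec:implic}, and Section~\ref{sec:concl} collects some final comments.

\smallskip

As for notation, $\delta$ is the unit mass at the origin of $\R^2$, $*$ is convolution of finite signed measures,
and $\hat\mu(\theta):=\int\e^{{\rm i}\langle\theta,z\rangle}\mu(\dd z)$.
A signed measure is {\em carried by} a set if it vanishes on all Borel subsets of the complement.
Summands on the right of `$\sim$' are always independent.

\section{A Lindley type equation and a product rule}
\label{sec:lindley}
This section concerns random walks only. We order $\R^2$ lexicographically:
$(x,s)\succeq(y,t)$ if $x>y$, or if $x=y$ and $s\ge t$.
This order is total and translation invariant. Among finitely many points of the form (value, time),
it selects the largest value together with the last time at which that value occurs. The half-planes
\[
H_+:=\{z:z\succeq0\},\qquad H_-:=\{z:z\preceq0\}
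\]
cover $\R^2$ and meet only at $0$. Each is closed under addition, so that a convolution of signed measures
carried by $H_+$ is carried by $H_+$, and likewise for $H_-$.

Let $\nu$ be a positive measure on $\R^2$ of total mass $p\in(0,1)$.
The {\em $\nu$-walk} starts at $0$ and, at each stage and independently of the past,
either stops (with probability $1-p$) or makes a step with law $\nu/p$.
Let $\pi[\nu]$ be the law of the largest point that it visits, the origin included.

\begin{Proposition}
\label{prop:lindley}
The law $\pi[\nu]$ is the only probability measure $\pi$ carried by $H_+$ for which $(\delta-\nu)*\pi$ is carried by $H_-$.
\end{Proposition}

\noindent{\it Proof.}
The condition on $(\delta-\nu)*\pi$ says that
\begin{equation}
\label{eq:lindley}
\pi(B)=\int\pi(B-z)\,\nu(\dd z)\qquad\mbox{for all Borel sets }B\subset H_+\setminus\{0\}.
\end{equation}
The largest point of the walk lies in such a set $B$ precisely when there is a first step $z$
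and the largest point of the remaining walk, measured from $z$, lies in $B-z$.
Hence $\pi[\nu]$ satisfies \eqref{eq:lindley}.

Let $\pi,\pi'$ be two solutions, and let $d:=\sup_B|\pi(B)-\pi'(B)|$, the supremum being over all Borel sets.
Replacing $B$ by its complement if $0\in B$, and then intersecting with $H_+$, we see that it suffices to take $B\subset H_+\setminus\{0\}$.
Now \eqref{eq:lindley} gives $d\le pd$, so $d=0$.
\hfill$\Box$

\begin{Corollary}[Product rule]
\label{cor:product}
Let $\nu,\nu_1,\nu_2$ be positive measures with masses in $(0,1)$.
If $\delta-\nu=(\delta-\nu_1)*(\delta-\nu_2)$, then $\pi[\nu]=\pi[\nu_1]*\pi[\nu_2]$.
\end{Corollary}

\noindent{\it Proof.}
The probability measure $\pi:=\pi[\nu_1]*\pi[\nu_2]$ is carried by $H_+$, and
\[
(\delta-\nu)*\pi=\big((\delta-\nu_1)*\pi[\nu_1]\big)*\big((\delta-\nu_2)*\pi[\nu_2]\big)
\]
is carried by $H_-$ because both factors are. By Proposition~\ref{prop:lindley}, $\pi=\pi[\nu]$.
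\hfill$\Box$

\section{Decomposition: the case of finite rates}
\label{sec:finite}
We next prove the analogue of Theorem~\ref{thm:main} in which all three processes are observed at Poisson epochs.
Put $X(t):=(Y(t),t)$. This is a L\'evy process in $\R^2$, so
$\E\,\e^{{\rm i}\langle\theta,X(t)\rangle}=\e^{-t\Psi(\theta)}$ for a function $\Psi$ with ${\rm Re}\,\Psi\ge0$.

\begin{Proposition}
\label{prop:three}
If $0<a<b<c<\infty$, then $M_{a,c}\sim M_{a,b}+M_{b,c}$.
\end{Proposition}

\noindent{\it Proof.}
Killing at rate $a$ and inspection at rate $b-a$ can be generated by one Poisson($b$) process,
each epoch of which is independently a killing with probability $a/b$ and an inspection otherwise.
The increments of $X$ between these epochs are i.i.d.\ copies of $X(T_b)$.
The inspected values of $X$ before the first killing therefore form a $\nu_{a,b}$-walk, where
\[
\nu_{a,b}:=\Big(1-\frac ab\Big)\,\Pb(X(T_b)\in\cdot\,)=(b-a)\int_0^\infty\e^{-bt}\,\Pb(X(t)\in\cdot\,)\,\dd t,
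\]
and $M_{a,b}$ has law $\pi[\nu_{a,b}]$. Since
\begin{equation}
\label{eq:ratio}
1-\hat\nu_{a,b}=1-\frac{b-a}{b+\Psi}=\frac{a+\Psi}{b+\Psi},
\end{equation}
we have $1-\hat\nu_{a,c}=(1-\hat\nu_{a,b})(1-\hat\nu_{b,c})$. By uniqueness of Fourier transforms,
$\delta-\nu_{a,c}=(\delta-\nu_{a,b})*(\delta-\nu_{b,c})$, and Corollary~\ref{cor:product} applies.
\hfill$\Box$

\section{Decomposition: the case of continuous observation}
\label{sec:limit}
It remains to let $c\to\infty$. For the first coordinates this is immediate, as the inspections become dense.
For the second coordinates we must make sure that, should the supremum be attained more than once,
the best inspection is close to the {\em last} such epoch. A small drift achieves this.
For $\eps>0$, let $M^\eps_{a,b}$ be the pair $M_{a,b}$ of the L\'evy process $Y^\eps(t):=Y(t)+\eps t$.

\begin{Proposition}
\label{prop:limit}
For every $a>0$ there are finite numbers $c_a(\eps)>a$ such that, whenever $c(\eps)\ge c_a(\eps)$,
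the pair $M^\eps_{a,c(\eps)}$ converges in law to $(\bar Y(T_a),G(T_a))$ as $\eps\downarrow0$.
\end{Proposition}

\noindent{\it Proof.}
Write $T:=T_a$, $m:=\bar Y(T)$, $g:=G(T)$ and
\[
A_\eps:=\{t\in[0,T]:\,Y^\eps(t)>m+\eps g-\eps^2\}.
\]
For $t\in A_\eps$ we have $0\le m-Y(t)<\eps(t-g+\eps)$, whence $t>g-\eps$ and $m-Y(t)<\eps(T+\eps)$.
For each $\eta>0$, the definition of $g$ and upper semicontinuity show that $Y$ is bounded away from $m$ on $[g+\eta,T]$,
so $A_\eps\subset(g-\eps,g+\eta)$ for small $\eps$. Consequently,
\[
D_\eps:=\sup_{t\in A_\eps}\big\|(Y^\eps(t),t)-(m,g)\big\|\to0\qquad\mbox{almost surely as }\eps\downarrow0.
\]

Almost surely $T>0$ and $Y$ does not jump at $T$, so $Y(t)\to m$ as $t\to g$ from at least one side within $[0,T]$.
Thus $A_\eps$ has Lebesgue measure $|A_\eps|>0$.
Inspections at rate $c-a$ miss $A_\eps$ with probability $\E\,\e^{-(c-a)|A_\eps|}$, which decreases to $0$ as $c\to\infty$.
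Choose $c_a(\eps)>a$ so that this probability is at most $\eps$.
If some inspection falls in $A_\eps$, then so does every inspection that maximizes $Y^\eps$.
Hence, for each $\eta>0$,
\[
\Pb\big(\|M^\eps_{a,c(\eps)}-(m,g)\|>\eta\big)\le\eps+\Pb(D_\eps>\eta),
\]
which tends to $0$.
\hfill$\Box$

\bigskip

\noindent{\it Proof of Theorem~\ref{thm:main}.}
Take $a=\beta$, $b=\beta+\omega$ and $c(\eps)=c_a(\eps)\vee c_b(\eps)$.
Proposition~\ref{prop:three}, applied to $Y^\eps$, gives
\[
M^\eps_{a,c(\eps)}\sim M^\eps_{b,c(\eps)}+M^\eps_{a,b}.
\]
As $\eps\downarrow0$, the first two pairs converge in law to the first two pairs in \eqref{eq:main}, by Proposition~\ref{prop:limit}.
The third pair is a maximum over a finite set of epochs that does not depend on $\eps$.
On that set, a sufficiently small drift only breaks ties in favor of the later epoch, so $M^\eps_{a,b}\to M_{a,b}$ almost surely.
Since convolution of probability measures is weakly continuous, \eqref{eq:main} follows.
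\hfill$\Box$

\begin{Remark}\rm
If $Y(t)\to-\infty$ almost surely, then \eqref{eq:main} also holds for $\beta=0$, with $T_0=\infty$.
Indeed, take $T_\beta=T_1/\beta$ and let $\beta\downarrow0$. The first and the last pair in \eqref{eq:main} eventually equal
their all-time versions. The middle pair converges in law, because the law of $T_{\beta+\omega}$ tends to that of $T_\omega$ in total variation.
\hfill$\Diamond$
\end{Remark}

\section{Two implications}
\label{sec:implic}
The proof is now complete, which settles Question~1. We record one consequence of the theorem and one of the method.

\subsection{The Wiener-Hopf factor}
The transform proof in \cite{bkm} starts from the classical formula below (cf.\ \cite[Thm.~6.16]{kyprianou}).
We can instead deduce it from Theorem~\ref{thm:main}, so each of the two statements yields the other with little extra input.

\begin{Corollary}
\label{cor:WH}
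For $\beta>0$ and $\alpha,\gamma\ge0$,
\[
\E\,\e^{-\alpha\bar Y(T_\beta)-\gamma G(T_\beta)}
=\exp\left[-\int_0^\infty\frac{\e^{-\beta t}}{t}\int_{[0,\infty)}\big(1-\e^{-\alpha x-\gamma t}\big)\,\Pb(Y(t)\in\dd x)\,\dd t\right].
\]
\end{Corollary}

\noindent{\it Proof.}
Call the left hand side $\phi(\beta)$ and the inner integral $h(t)\in[0,1]$.
The function $\phi$ is positive and smooth, being $\beta$ times the Laplace transform of a bounded positive function,
and $\phi(\infty)=1$ by right-continuity of $Y$ at $0$.
We have $\Pb(N_{\beta,\omega}\ge2)=O(\omega^2)$ as $\omega\downarrow0$. If $N_{\beta,\omega}=1$ and $I_1=t$,
then the inspected pair is $X(t)$ when $Y(t)\ge0$, and is $0$ otherwise. So Theorem~\ref{thm:main} gives
\[
1-\frac{\phi(\beta)}{\phi(\beta+\omega)}
=\frac{\beta\omega}{\beta+\omega}\int_0^\infty\e^{-(\beta+\omega)t}h(t)\,\dd t+O(\omega^2).
\]
Dividing by $\omega$ and letting $\omega\downarrow0$ yields $(\log\phi)'(\beta)=\int_0^\infty\e^{-\beta t}h(t)\,\dd t$.
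Now integrate from $\beta$ to $\infty$.
\hfill$\Box$

\begin{Remark}\rm
The half-line of integration includes $0$ because $G$ is the last epoch of the maximum.
This matters for compound Poisson processes. For $Y\equiv0$, for instance, $G(T_\beta)=T_\beta$ and the whole integral comes from $x=0$.
\hfill$\Diamond$
\end{Remark}

\subsection{Hyperexponential inspection}
Inspection schemes other than Poisson are proposed as a research topic in \cite[Section~7]{bkm},
and bankruptcy probabilities under phase-type inspection are studied in \cite{kmm}.
The product rule handles one such class directly, for arbitrary $Y$.
Let the inter-inspection times be i.i.d., independent of $Y$ and $T_\beta$, with density $f(t)=\sum_{i=1}^kp_i\omega_i\e^{-\omega_it}$,
where $0<\omega_1<\dots<\omega_k$ and the $p_i>0$ sum to $1$.
On each interval $(\omega_{j-1},\omega_j)$, $j=2,\ldots,k$, the function $r\mapsto\sum_ip_i/(\omega_i-r)$ increases from $-\infty$ to $\infty$.
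Let $r_j$ be its zero there, and put $r_1:=0$.

\begin{Corollary}
Under this scheme, the pair formed by the inspected maximum until $T_\beta$ and its last epoch is distributed as
$\sum_{j=1}^kM_{\beta+r_j,\beta+\omega_j}$, with independent summands.
\end{Corollary}

\noindent{\it Proof.}
As $T_\beta$ is memoryless, the inspected values of $X$ form a $\nu$-walk with
$\nu=\int_0^\infty\e^{-\beta t}f(t)\,\Pb(X(t)\in\cdot\,)\,\dd t$. With $s:=\beta+\Psi$,
\[
1-\hat\nu=s\sum_{i=1}^k\frac{p_i}{\omega_i+s}=\prod_{j=1}^k\frac{r_j+s}{\omega_j+s}
=\prod_{j=1}^k\big(1-\hat\nu_{\beta+r_j,\beta+\omega_j}\big).
\]
The middle equality holds because, over the common denominator, both numerators are monic of degree $k$ with zeros $-r_1,\ldots,-r_k$.
The last one is \eqref{eq:ratio}. The proof of Corollary~\ref{cor:product} applies unchanged to $k$ factors.
\hfill$\Box$

\section{Concluding remarks}
\label{sec:concl}
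We end with three comments on the scope of the argument.
\begin{itemize}
\item[$\circ$]
The {\it cancellation} asked for in Question~2 is that of $b+\Psi=\beta+\omega+\Psi$.
In \eqref{eq:ratio} it is a denominator for the process whose total event rate is $b$,
and a numerator for the process whose killing rate is $b$.
This is the resolvent identity, and so the analytic counterpart of the splitting of $T_\beta$ at its first event, which is the explanation offered in \cite[Section~4]{bkm}.

\item[$\circ$]
The version with a {\it fixed number of inspections} \cite[Section~5]{bkm} follows from Theorem~\ref{thm:main}.
Let $\Sigma_0:=0$ and let $\Sigma_1,\Sigma_2,\ldots$ be Poisson($b$) epochs independent of $Y$. Then, for $n\ge0$,
\[
(\bar Y(\Sigma_{n+1}),G(\Sigma_{n+1}))\sim(\bar Y(T_b),G(T_b))+\max_{0\le j\le n}X(\Sigma_j),
\]
the maximum being lexicographic. Indeed, \eqref{eq:main} with $\beta=(1-p)b$ and $\omega=pb$ says that the two laws agree
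after mixing over $n$ with weights $(1-p)p^n$. As this holds for all $p\in(0,1)$, we may divide by $1-p$ and compare coefficients of $p^n$.

\item[$\circ$]
The method has its {\it limits}. It compares laws and does not build the three pairs from a single path.
It also requires identically distributed steps, so it does not address the one-dimensional variants in \cite[Section~3]{bkm}
in which the rates or the L\'evy processes change from one interval to the next.
\end{itemize}

\begin{thebibliography}{99}

\bibitem{ai}
H.~Albrecher and J.~Ivanovs (2017).
Strikingly simple identities relating exit problems for L\'evy processes under continuous and Poisson observations.
{\em Stochastic Process.\ Appl.} {\bf 127}, 643--656.

\bibitem{baxter}
G.~Baxter (1960).
An analytic problem whose solution follows from a simple algebraic identity.
{\em Pacific J.\ Math.} {\bf 10}, 731--742.

\bibitem{bertoin}
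J.~Bertoin (1996). {\em L\'evy Processes}. Cambridge University Press.

\bibitem{bkm}
O.~Boxma, O.~Kella and M.~Mandjes (2023).
On fluctuation-theoretic decompositions via Lindley-type recursions.
{\em Stochastic Process.\ Appl.} {\bf 165}, 316--336. Numbering as in arXiv:2212.01811.

\bibitem{bm}
O.~Boxma and M.~Mandjes (2021).
A decomposition for L\'evy processes inspected at Poisson moments. arXiv:2110.12256.

\bibitem{doney}
R.A.~Doney (2004). Stochastic bounds for L\'evy processes.
{\em Ann.\ Probab.} {\bf 32}, 1545--1552.

\bibitem{gcm}
J.I.~Gonz\'alez C\'azares and A.~Mijatovi\'c (2021).
Convex minorants and the fluctuation theory of L\'evy processes. arXiv:2105.15060.

\bibitem{kingman}
J.F.C.~Kingman (1966). On the algebra of queues.
{\em J.\ Appl.\ Probab.} {\bf 3}, 285--326.

\bibitem{kmm}
F.~Kuipers, M.~Mandjes and S.~Morcy (2023).
Bankruptcy probabilities under non-Poisson inspection. arXiv:2308.12769.

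\bibitem{kyprianou}
A.E.~Kyprianou (2006).
{\em Introductory Lectures on Fluctuations of L\'evy Processes with Applications}. Springer.

\bibitem{lindley}
D.V.~Lindley (1952). The theory of queues with a single server.
{\em Proc.\ Cambridge Philos.\ Soc.} {\bf 48}, 277--289.

\bibitem{sato}
K.~Sato (1999). {\em L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.

\bibitem{spitzer}
F.~Spitzer (1956). A combinatorial lemma and its application to probability theory.
{\em Trans.\ Amer.\ Math.\ Soc.} {\bf 82}, 323--339.

\bibitem{wendel}
J.G.~Wendel (1958). Spitzer's formula: a short proof.
{\em Proc.\ Amer.\ Math.\ Soc.} {\bf 9}, 905--908.

\end{thebibliography}

\end{document}
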